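\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Noncommutative ampleness for finite endomorphisms and correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme with a finite endomorphism $\sigma$. We give a necessary and sufficient numerical condition for an invertible sheaf to be right $\sigma$-ample and, when $X$ is integral, to be left $\sigma$-ample. More generally, for any coherent bimodule that is locally free on the left, we determine from its support whether its sufficiently positive twists are right ample. The rings defined by such twists are right coherent and satisfy a Serre correspondence.
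\end{abstract}

\maketitle

\section{Introduction}

An ample invertible sheaf on a projective scheme $X$ lets one recover the coherent sheaves on $X$ from modules over a graded ring. Artin and Van den Bergh \cite{av} found a version of this theorem twisted by an automorphism $\sigma$. There the powers of an invertible sheaf $\mc L$ are replaced by
\[
\mc L_n=\mc L\otimes\sigma^*\mc L\otimes\dots\otimes(\sigma^{n-1})^*\mc L .
\]
Let $P$ be the action of $\sigma^*$ on the group $\Num(X)$ of numerical classes of invertible sheaves. Keeler \cite{k} proved that $\mc L$ is $\sigma$-ample, on either side, exactly when some $\mc L_m$ is ample and the eigenvalues of $P$ are roots of unity.

Van den Bergh \cite{vdb} defined ampleness for coherent bimodules. These live on arbitrary finite correspondences, and not only on graphs of automorphisms. Keeler and Retert \cite{kr} took up the graph of a finite endomorphism $\sigma$. Their main theorem says that if $X$ is regular and integral and $\sigma$ is not an automorphism, then left ampleness is impossible, while an ample eigenvector of $P$ is right ample. We replace both assertions by exact criteria and remove regularity. In Theorem~\ref{thm:endo} we prove the following.

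\begin{theorem}\label{thm:A}
Let $X$ be a projective scheme over a field, with finite endomorphism $\sigma$ and invertible sheaf $\mc L$. Then $\mc L$ is right $\sigma$-ample if and only if some $\mc L_m$ is ample and $P$ has no eigenvalue $\lambda$ with $0<|\lambda|<1$.

If $X$ is integral, then $\mc L$ is left $\sigma$-ample if and only if some $\mc L_m$ is ample, $\sigma$ is an automorphism, and the eigenvalues of $P$ are roots of unity.
\end{theorem}

The use of the nef cone here follows \cite{k,kr}. Related cone arguments occur in Meng's study of endomorphisms with all eigenvalues outside the closed unit disc \cite{meng}, and in Xie's work on the spectrum of the ample cone \cite{xie}.

Our main result treats general bimodules, for which no single matrix is available. Let $\Gamma\subset X\times X$ be finite over both factors. Let $\Gamma_n$ be the scheme of chains $(x_0,\dots,x_n)$ with every $(x_{i-1},x_i)$ in $\Gamma$, and let $H_i$ be the pullback of a fixed ample class from the $i$th factor. Call $\Gamma$ \emph{right divergent} if for every $c$ there is an $n$ such that $H_0+\dots+H_n-cH_0$ is nef on $\Gamma_n$. Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main} give, in simplified form:

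\begin{theorem}\label{thm:B}
Let $X$ be a projective scheme over a field, and let $\mc M$ be a coherent $\Oh_X$-bimodule with support $\Gamma$. If $\mc M$ is right ample, then $\Gamma$ is right divergent. Conversely, if $\Gamma$ is right divergent and $\mc M$ is locally free on the left, then the twist of $\mc M$ by any sufficiently ample invertible sheaf on $\Gamma$ is right ample.
\end{theorem}

The same holds with left and right exchanged. The difficulty in the converse is that the schemes $\Gamma_n$ change with $n$ and may be badly singular or nonreduced, so Fujita's vanishing theorem gives no uniform bound. Lemma~\ref{lem:vanishing} provides the substitute.

The associated rings are often not noetherian, and for that reason \cite{kr} leaves open whether the category equivalences of \cite{av,vdb} extend. For the twists in Theorem~\ref{thm:B} we show that they do, with coherence in place of the noetherian property (Theorem~\ref{thm:serre}). For endomorphisms we give an explicit sufficient twist, which is optimal on projective space.

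One might hope that Theorem~\ref{thm:B} could be sharpened to read like Theorem~\ref{thm:A}. Section~\ref{sec:examples} rules this out in three ways. Right ampleness of $\mc M$ itself is not a numerical property, local freeness cannot be omitted, and divergence cannot be replaced by a bound on an exponential growth rate.

\section{Numerical properties of correspondences}

Throughout, $X\subset\PP^N$ is a projective scheme of dimension $d\ge1$ over a field $k$, and $H$ is the class of $\Oh(1)$. Curves are integral. For real divisor classes we write $D\ge D'$ when $D-D'$ is nef.

A \emph{correspondence} is a closed subscheme $\Gamma\subset X\times X$ whose two projections $\alpha,\beta:\Gamma\to X$ are finite. Put
\[
\Gamma_n=\Gamma\times_X\dots\times_X\Gamma\subset X^{n+1}.
\]
The projections $v_0,\dots,v_n:\Gamma_n\to X$ are finite, so each $H_i=v_i^*H$ is ample.

\begin{definition}
The correspondence $\Gamma$ is \emph{right divergent} if for every $c$ there is an $n$ such that $H_0+\dots+H_n\ge cH_0$ on $\Gamma_n$. It is \emph{left divergent} if its transpose is right divergent.
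\end{definition}

This depends neither on $H$ nor on the scheme structure of $\Gamma$. The inequality persists as $n$ increases. Applying it with $c+1$, we see that if $\Gamma$ is right divergent, then $H_0+\dots+H_n-cH_0$ is ample for all $n\gg0$.

For graphs, divergence is a matter of linear algebra.

\begin{lemma}\label{lem:cone}
Let $V\neq 0$ be a finite-dimensional real vector space. Let $K\subset V$ be a closed convex cone containing no line, with interior point $H$, and let $g\in\mathrm{GL}(V)$ satisfy $g(K)=K$. The following are equivalent.
\begin{enumerate}
\item For every $c$ there is an $n$ with $H+gH+\dots+g^nH-cH\in K$.
\item Every eigenvalue of $g$ has modulus at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Sigma$ of linear forms $z$ that are nonnegative on $K$ and satisfy $z(H)=1$ is compact.

Assume (2). The forms $z$ with $zg^i\to0$ make up an invariant subspace on which all eigenvalues have modulus less than $1$, so this subspace is zero. For $z\in\Sigma$ we have $zg^i\in z(g^iH)\Sigma$. Hence the positive numbers $z(g^iH)$ do not tend to $0$, and their sum diverges. The increasing open sets $\{z\in\Sigma:\sum_{i\le n}z(g^iH)>c\}$ therefore cover $\Sigma$. One of them equals $\Sigma$, which gives (1).

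Conversely, let $\mu$ be the least modulus of an eigenvalue. The Perron--Frobenius theorem for cones \cite[Theorem~3.1]{vand}, applied to $g^{-1}$ on the dual cone, gives $z\in\Sigma$ with $zg=\mu z$. If $\mu<1$, then (1) fails for $c>1/(1-\mu)$.
\end{proof}

\begin{proposition}\label{prop:graph}
Let $\Gamma=\{(x,\sigma x)\}$ be the graph of a finite endomorphism of $X$.
\begin{enumerate}
\item $\Gamma$ is right divergent if and only if $P$ has no eigenvalue with $0<|\lambda|<1$.
\item If $X$ is integral and $\Gamma$ is left divergent, then $\sigma$ is an automorphism and the eigenvalues of $P$ are roots of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\Gamma_n=X$ and $H_i=P^iH$. Choose $s$ so that the reduced subscheme $Y=\sigma^s(X)$ satisfies $\sigma(Y)=Y$. Let $V$ be the image of $\Num(X)_\RR$ in $\Num(Y)_\RR$, let $K\subset V$ be the cone of nef classes, and let $g$ be the operator induced by $P$. Every curve in $Y$ is the image of a curve in $Y$. So $g$ is injective, hence bijective, and $g(K)=K$. The kernel of $\Num(X)_\RR\to V$ is killed by $P^s$. Thus the eigenvalues of $g$ are the nonzero eigenvalues of $P$.

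If $\Gamma$ is right divergent, restriction to $Y$ gives condition (1) of Lemma~\ref{lem:cone}. Conversely, that condition pulls back under $\sigma^s$ to
\[
P^sH+\dots+P^{n+s}H\ge cP^sH .
\]
Since $P^sH$ is ample, $\Gamma$ is right divergent. This proves (1).

If $X$ is integral, then $Y=X$ and $P$ is invertible. Applying $P^{-n}$ to the inequality $\sum_{i\le n}P^iH\ge cP^nH$ shows that $P^{-1}$ satisfies the conditions of Lemma~\ref{lem:cone}. So the eigenvalues of $P$ have modulus at most $1$, and by Kronecker's theorem they are roots of unity. Then
\[
(\deg\sigma)^n(H^d)=((P^nH)^d)
\]
grows at most polynomially, so $\deg\sigma=1$. It follows that $\Oh_X\subset\sigma_*\Oh_X\subset\sigma^2_*\Oh_X\subset\cdots$ is a chain inside the normalization of $\Oh_X$, which is coherent. Hence $\sigma^n_*(\sigma_*\Oh_X/\Oh_X)=0$ for some $n$. As $\sigma$ is finite, $\sigma_*\Oh_X=\Oh_X$ and $\sigma$ is an automorphism.
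\end{proof}

\section{Bimodules and vanishing}

Following \cite{vdb}, a \emph{coherent bimodule} is a coherent sheaf $\mc M$ on $X\times X$ whose scheme-theoretic support $\Gamma$ is a correspondence. Tensoring on the right with $\mc M$ is the functor
\[
T\mc F=\beta_*(\alpha^*\mc F\otimes\mc M)
\]
on $\coh X$. We call $\mc M$ \emph{left flat} if $\alpha_*\mc M$ is locally free, or equivalently if $T$ is exact. Twisting $\mc M$ by an invertible sheaf on $\Gamma$ changes neither $\Gamma$ nor this property.

Let $\mc M_n=\bigotimes_{i=1}^n(v_{i-1},v_i)^*\mc M$, a sheaf on $\Gamma_n\subset(\PP^N)^{n+1}$. Base change and the projection formula hold for finite morphisms without any flatness. Writing $T_b\mc F=(T\mc F)(b)$, we get by induction
\begin{equation}\label{eq:iterate}
v_{n*}\bigl(v_0^*\mc F\otimes\mc M_n(b_0,\dots,b_n)\bigr)\cong T_{b_n}\cdots T_{b_1}(\mc F(b_0)).
\end{equation}
A sheaf is \emph{acyclic} if its cohomology vanishes in all positive degrees.

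\begin{definition}
The bimodule $\mc M$ is \emph{right ample} if, for each coherent $\mc F$, the sheaf $T^n\mc F$ is acyclic for $n\gg0$. It is \emph{strongly right ample} if $T^n\mc F$ is also globally generated for $n\gg0$. It is \emph{left ample} if its transpose is right ample.
\end{definition}

For the bimodule ${}_1\mc L_\sigma=(1,\sigma)_*\mc L$ we have $T^n\mc F=\sigma^n_*(\mc F\otimes\mc L_n)$, and right and left ampleness are the right and left $\sigma$-ampleness of \cite{kr}. It is shown there that right $\sigma$-ampleness makes $\mc F\otimes\mc L_n$ globally generated for $n\gg0$. Global generation of its direct image is a stronger requirement; see Proposition~\ref{prop:Pd}.

We recall some standard tools. \emph{Fujita's theorem} says that if $\mc G$ is coherent and $\mc A$ is ample on a projective scheme, then there is an $m_0$ such that $\mc G\otimes\mc A^m\otimes\mc N$ is acyclic for all $m\ge m_0$ and all nef invertible $\mc N$. For an arbitrary field this is \cite[Theorem~1.5]{k2}.

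A sheaf $\mc F$ on $X$ is \emph{$0$-regular} if $H^i(\mc F(-i))=0$ for $i>0$. By Mumford's theorem such a sheaf is globally generated and acyclic. Moreover, for $j\ge0$ the sheaf $\mc F(j)$ is $0$-regular and $H^0(\mc F)\otimes H^0(\Oh(j))\to H^0(\mc F(j))$ is onto. Fix $R\ge1$ with $\Oh_X(R)$ $0$-regular. The long exact sequence then shows that the kernel of $H^0(\mc F)\otimes\Oh\to\mc F$, twisted by $R$, is again $0$-regular. So, as in \cite[Corollary~3.2]{ara}, each $0$-regular sheaf has a resolution
\begin{equation}\label{eq:resolution}
\cdots\to\Oh(-2R)^{\oplus r_2}\to\Oh(-R)^{\oplus r_1}\to\Oh^{\oplus r_0}\to\mc F\to0 .
\end{equation}
Finally, by dimension shifting, a sheaf on $X$ is acyclic if the terms in degrees $0,\dots,d$ of some left resolution are acyclic.

We need three lemmas. The first serves for the necessity of divergence, and the other two for its sufficiency.

\begin{lemma}\label{lem:slope}
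Let $\mc M$ be coherent and $\mc A$ ample on a projective scheme $\Gamma$. There is an $a>0$ such that, for every finite map $f:C\to\Gamma$ from a normal projective curve, the bundle $\mc E=f^*\mc M/\mathrm{torsion}$ satisfies $\deg\mc E\le a\rk\mc E\cdot\deg f^*\mc A$.
\end{lemma}

\begin{proof}
By noetherian induction on closed subsets $Z$, we find a constant that works whenever $f(C)\subset Z$. We may take $Z$ integral. Let $r$ be the generic rank of $\mc M|_Z$. For large $a$ the sheaf $(\mc M|_Z)^\vee\otimes\mc A^a$ is globally generated. So some map $\mc M|_Z\to(\mc A^a|_Z)^{\oplus r}$ is an isomorphism on a dense open set $U$. If $f(C)$ meets $U$, then $\mc E$ is a subsheaf of full rank of $(f^*\mc A^a)^{\oplus r}$, and the bound follows. Otherwise $f(C)\subset Z\setminus U$, and induction applies.
\end{proof}

\begin{lemma}\label{lem:beilinson}
Let $\mc G$ be coherent on $Y=(\PP^N)^{n+1}$. Suppose that $\mc G(-b)$ is acyclic for all $b\in\{0,\dots,N+1\}^{n+1}$. Then $\mc G$ has a finite resolution by finite sums of sheaves $\Oh(-a)$ with $a\in\{0,\dots,N\}^{n+1}$.
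\end{lemma}

\begin{proof}
Write $\Omega^a(a)=\Omega^{a_0}(a_0)\boxtimes\dots\boxtimes\Omega^{a_n}(a_n)$. The product of Beilinson's resolutions \cite{bei} resolves the diagonal of $Y$, and its $j$th term is $\bigoplus_{|a|=j}\Oh(-a)\boxtimes\Omega^a(a)$. The terms and the diagonal are flat over the second factor, so the resolution stays exact after tensoring with the pullback of $\mc G$ from that factor.

On $\PP^N$ the Koszul complex resolves $\Omega^j(j)$ by sums of $\Oh(-1),\dots,\Oh(j-N-1)$. The product of these resolutions is locally split, so the hypothesis makes each $\mc G\otimes\Omega^a(a)$ acyclic. Pushing forward to the first factor therefore gives a resolution of $\mc G$ with terms $\bigoplus_{|a|=j}H^0(\mc G\otimes\Omega^a(a))\otimes\Oh(-a)$.
\end{proof}

The next lemma asks for positivity only along $Z$, and it assumes nothing about the singularities of $Z$. Its proof uses Frobenius splitting \cite{mr} and, as in \cite{ara}, the Frobenius pullback of a resolution.

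\begin{lemma}\label{lem:vanishing}
Let $Y$ be a product of projective spaces. Let $s_1,\dots,s_r$ be sections of nef invertible sheaves $\mc E_1,\dots,\mc E_r$, with common zero scheme $Z$, and put $\mc E=\bigotimes_j\mc E_j$. Let $\mc G$ be a coherent $\Oh_Z$-module. Suppose that $\mc G$ has a finite resolution on $Y$ by finite sums of invertible sheaves $\mc W$ such that $(\mc W\otimes\mc E^{-1})|_Z$ is ample. Then $\mc G$ is acyclic.
\end{lemma}

\begin{proof}
First let $k$ have characteristic $p>0$. We may assume that $k$ is perfect. Let $q$ be a large power of $p$ and let $F:Y\to Y$ be the absolute $q$th power Frobenius. It is finite and flat, and $\Oh_Y\to F_*\Oh_Y$ splits. So $\mc G$ is a summand of $F_*F^*\mc G$, and it suffices to show that $F^*\mc G$ is acyclic.

Call a bounded complex of coherent sheaves \emph{good} if its hypercohomology vanishes in positive degrees. In the derived category, good complexes are closed under extensions, summands and the shift $[1]$. Consider the Koszul complexes
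\[
K(s^m)=\bigotimes_{j=1}^r\bigl[\mc E_j^{-m}\xrightarrow{\,s_j^m\,}\Oh_Y\bigr],
\]
which lie in degrees $-r,\dots,0$. The cohomology sheaves of $K(s)$ are coherent $\Oh_Z$-modules, and they do not depend on $q$. For $0\le a_j<q$ we have
\[
\mc W^q\otimes\bigotimes_j\mc E_j^{-a_j}=(\mc W\otimes\mc E^{-1})^q\otimes\bigotimes_j\mc E_j^{q-a_j},
\]
and the last factor is nef. By Fujita's theorem on $Z$, we can choose $q$ so that
\[
K(s)\otimes\mc W^q\otimes\bigotimes_j\mc E_j^{-a_j}
\]
is good for all these $a_j$ and for each of the finitely many $\mc W$.

The map $s_j^q$ is the composite $\mc E_j^{-q}\to\mc E_j^{1-q}\to\dots\to\Oh_Y$. By the octahedral axiom, $K(s^q)$ is an iterated extension of the complexes $K(s)\otimes\bigotimes_j\mc E_j^{-a_j}$ with $0\le a_j<q$. Hence each $K(s^q)\otimes\mc W^q$ is good. Since $F$ is flat, $F^*\mc G$ has a finite left resolution by sums of the sheaves $\mc W^q$. So $K(s^q)\otimes F^*\mc G$ is good. But each $s_j^q$ kills $F^*\mc G$, so this complex has zero differential and contains $F^*\mc G$ as a summand. Thus $F^*\mc G$ is acyclic.

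In characteristic $0$, spread out the sections, the sheaf and the resolution over a finitely generated subring $\Lambda\subset k$. After localizing $\Lambda$, we may assume that $\mc G$ is $\Lambda$-flat and killed by the $s_j$, that the resolution is exact, and that each $\mc W\otimes\mc E^{-1}$ is relatively ample on $Z$. The hypotheses then hold on a closed fiber, whose ground field is finite. The conclusion follows by semicontinuity.
\end{proof}

\section{Ampleness and coherence}

We start with the necessary condition, which requires no flatness.

\begin{proposition}\label{prop:necessary}
Let $\mc M$ be a right ample coherent bimodule. Then, for every $c$, the sheaf $\mc M_n\otimes v_0^*\Oh(-c)$ is globally generated for $n\gg0$. Moreover, the support $\Gamma$ is right divergent.
\end{proposition}

\begin{proof}
By \eqref{eq:iterate}, the sheaves $(v_{0*}\mc M_n)(-c-i)$ and $T^n\Oh(-c-i)$ have the same cohomology. So for $n\gg0$ the sheaf $(v_{0*}\mc M_n)(-c)$ is $0$-regular, hence globally generated. As $v_0$ is affine, $v_0^*v_{0*}\mc M_n\to\mc M_n$ is onto, and the first claim follows.

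Fix such an $n$ and let $C$ be the normalization of a curve in $\Gamma_n$. Let $\mc E_i$ be the pullback of $\mc M$ under $(v_{i-1},v_i):C\to\Gamma$, modulo torsion. It has positive rank, because the support of $\mc M$ is all of $\Gamma$. The bundle $\mc E_1\otimes\dots\otimes\mc E_n\otimes v_0^*\Oh(-c)$ is globally generated, so its slope is nonnegative. Lemma~\ref{lem:slope} with $\mc A=\beta^*\Oh(1)$ gives
\[
c\,(H_0.C)\le\sum_{i=1}^n\frac{\deg\mc E_i}{\rk\mc E_i}\le a\sum_{i=1}^n(H_i.C).
\]
The constant $a$ is independent of $c$, $n$ and $C$, so $\Gamma$ is right divergent.
\end{proof}

This is enough to settle the endomorphism case.

\begin{theorem}\label{thm:endo}
Let $\sigma$ be a finite endomorphism of $X$ and $\mc L$ an invertible sheaf.
\begin{enumerate}
\item $\mc L$ is right $\sigma$-ample if and only if $\mc L_m$ is ample for some $m\ge1$ and $P$ has no eigenvalue with $0<|\lambda|<1$.
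\item Let $X$ be integral. Then $\mc L$ is left $\sigma$-ample if and only if $\mc L_m$ is ample for some $m\ge1$, $\sigma$ is an automorphism, and the eigenvalues of $P$ are roots of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
For necessity, apply Proposition~\ref{prop:necessary} to ${}_1\mc L_\sigma$ or to its transpose. For $n\gg0$ the sheaf $\mc L_n(-1)$, respectively $\mc L_n\otimes(\sigma^n)^*\Oh(-1)$, is globally generated, so $\mc L_n$ is ample. The remaining conditions follow from Proposition~\ref{prop:graph}.

Now assume the conditions in (1), and let $\Delta_n$ be the class of $\mc L_n$. Each $P^r\Delta_m$ is ample. Choose $\epsilon,b>0$ so that
\[
P^r\Delta_m\ge\epsilon(H+\dots+P^{m-1}H),\qquad\Delta_r\ge-bH\qquad(0\le r<m).
\]
For $n=r+lm$ with $0\le r<m$ we obtain
\[
\Delta_n=\Delta_r+\sum_{j<l}P^{jm}P^r\Delta_m\ge-bH+\epsilon\sum_{i<lm}P^iH .
\]
By Proposition~\ref{prop:graph},
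\begin{equation}\label{eq:infinity}
\text{for every $c$, we have $\Delta_n\ge cH$ for $n\gg0$.}
\end{equation}
Fujita's theorem now shows that $\mc F\otimes\mc L_n$ is acyclic for $n\gg0$.

Under the conditions in (2), the transpose of ${}_1\mc L_\sigma$ is ${}_1(\sigma_*\mc L)_{\sigma^{-1}}$. Its $m$th sheaf is $\sigma^m_*\mc L_m$, which is ample, so (1) applies. This last implication is also part of Keeler's theorem \cite{k}.
\end{proof}

\begin{corollary}\label{cor:effective}
If $\mc L'=\mc L(d)\otimes\sigma^*\Oh(-d)$ is right $\sigma$-ample, then ${}_1\mc L_\sigma$ is strongly right ample.
\end{corollary}

\begin{proof}
For $1\le i\le d$ we have
\[
(T^n\mc F)(-i)=\sigma^n_*\bigl(\mc F(-d)\otimes\mc L'_n\otimes(\sigma^n)^*\Oh(d-i)\bigr).
\]
By \eqref{eq:infinity} for $\mc L'$ and Fujita's theorem, these sheaves are acyclic for $n\gg0$. So $T^n\mc F$ is $0$-regular.
\end{proof}

We come to the main theorem.

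\begin{theorem}\label{thm:main}
Let $\mc M$ be a left flat coherent bimodule with support $\Gamma$. The following are equivalent.
\begin{enumerate}
\item Some coherent bimodule whose support is $\Gamma$, as a set, is right ample.
\item $\Gamma$ is right divergent.
\item There is an $m_0$ such that $\mc M\otimes_{\Oh_\Gamma}\mc A$ is strongly right ample for every invertible sheaf $\mc A$ on $\Gamma$ with $\mc A\otimes\alpha^*\Oh(-m_0)$ nef.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Proposition~\ref{prop:necessary}. Assume (2).

Cut out $\Gamma\subset\PP^N\times\PP^N$ scheme-theoretically by $r$ forms of bidegree $(\delta,\delta)$. For $n\ge1$, their $nr$ pullbacks cut out $\Gamma_n$ in $Y=(\PP^N)^{n+1}$. They are sections of nef invertible sheaves whose product is
\[
\mc E=\Oh(r\delta,2r\delta,\dots,2r\delta,r\delta).
\]
Put $u=2r\delta+N+1$ and $w=u+N+1+d$. These numbers do not depend on $n$. Let $e_0,\dots,e_n$ be the standard basis of $\mathbb Z^{n+1}$, with sum $\mathbf 1$.

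\emph{Step 1: the choice of $m_0$.} By Fujita's theorem on $\Gamma$, there is an $m_0$ such that, for every $\mc A$ as in (3), the sheaves
\[
\mc M\otimes\mc A\otimes\alpha^*\Oh(-jR)\otimes\beta^*\Oh(-b)\qquad(0\le j\le d,\ \ 0\le b\le w+d)
\]
are acyclic. Replace $\mc M$ by $\mc M\otimes\mc A$. Let $\mc F$ be $0$-regular and apply the exact functor $T$ to \eqref{eq:resolution}. We find that $(T\mc F)(-b)$ is acyclic for $0\le b\le w+d$. Hence $T_{-b}$ preserves $0$-regularity for $0\le b\le w$. The sheaf $\Oh(R+w-b_0)$ is $0$-regular for $b_0\le w$. So \eqref{eq:iterate} shows that, for every $n$,
\begin{equation}\label{eq:box}
\mc M_n\bigl((R+w)e_0-b\bigr)\ \text{ is acyclic for all } b\in\{0,\dots,w\}^{n+1}.
\end{equation}

\emph{Step 2: invertible test sheaves.} Fix integers $c$ and $i$ with $1\le i\le d$, and put $c'=c+R+w$. By \eqref{eq:box}, Lemma~\ref{lem:beilinson} applies to
\[
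\mc M_n\bigl((R+w)e_0-u\mathbf 1-ie_n\bigr).
\]
Twist the resulting resolution by $u\mathbf 1-c'e_0$. Then $\mc M_n(-ce_0-ie_n)$ has a finite resolution by sums of sheaves
\[
\mc W=\Oh(u\mathbf 1-a-c'e_0),\qquad a\in\{0,\dots,N\}^{n+1}.
\]
By the choice of $u$, the class of $\mc W\otimes\mc E^{-1}$ on $\Gamma_n$ is the sum of a nef class and
\[
H_0+\dots+H_n-c'H_0 .
\]
By (2), the latter class is ample for $n\gg0$. Lemma~\ref{lem:vanishing} now shows that $\mc M_n(-ce_0-ie_n)$ is acyclic. In other words, $(T^n\Oh(-c))(-i)$ is acyclic for $n\gg0$.

\emph{Step 3: arbitrary test sheaves.} Any coherent $\mc F$ has a left resolution by finite sums of sheaves $\Oh(-c)$. Apply the exact functor $T^n$, and use Step~2 on the terms in degrees $0,\dots,d$. For $n\gg0$ we see that $(T^n\mc F)(-i)$ is acyclic for $1\le i\le d$. Thus $T^n\mc F$ is $0$-regular, hence acyclic and globally generated.
\end{proof}

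We finish the section with the rings. Let $\mc M$ be left flat, with tensor algebra $\mc B$. Let $\gr\mc B$ be the category of sequences $\mc F=(\mc F_n)_{n\in\mathbb Z}$ of coherent sheaves, zero for $n\ll0$, equipped with maps $T\mc F_n\to\mc F_{n+1}$ that are isomorphisms for $n\gg0$. Since $T$ is exact, this category is abelian, with kernels and cokernels formed degreewise.

The free object $\mc B(-j)=(T^{n-j}\Oh)_{n\ge j}$ satisfies $\Hom(\mc B(-j),\mc F)=H^0(\mc F_j)$. Composition therefore makes
\[
B=\bigoplus_{n\ge0}H^0(T^n\Oh)
\]
a graded ring, and makes $H^0_*\mc F=\bigoplus H^0(\mc F_n)$ a graded right $B$-module. For $\mc M={}_1\mc L_\sigma$, this is the twisted homogeneous coordinate ring of \cite{av,kr}.

Let $\qgr\mc B$ be the quotient of $\gr\mc B$ by the objects that vanish in large degree. It is the direct limit of the categories
\[
\coh X\xrightarrow{T}\coh X\xrightarrow{T}\cdots,
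\]
so it is $\coh X$ when $\mc M$ is invertible. The following argument adapts those of \cite{av,vdb} and Polishchuk \cite{pol}.

\begin{theorem}\label{thm:serre}
Let $\mc M$ be left flat and strongly right ample. Then $B$ is a finitely generated, graded right coherent $k$-algebra. The functor $H^0_*$ induces an equivalence
\[
\qgr\mc B\simeq\qgr B,
\]
where $\qgr B$ is the category of finitely presented graded right $B$-modules modulo finite-dimensional ones.
\end{theorem}

\begin{proof}
Let $\mc F\in\gr\mc B$. Choose $n$ so large that $\mc F_n$ is globally generated and $\mc F_{n+m}=T^m\mc F_n$ for all $m\ge0$. Apply $T^m$ to
\[
0\to\mc K\to H^0(\mc F_n)\otimes\Oh\to\mc F_n\to0 .
\]
For $m\gg0$ we have $H^1(T^m\mc K)=0$, so $H^0(\mc F_n)B_m=H^0(\mc F_{n+m})$. Each graded piece is finite-dimensional, so $H^0_*\mc F$ is finitely generated. In particular $B_{\ge1}$ is a finitely generated right ideal, and $B$ is a finitely generated algebra.

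A map from a finitely generated graded free module to $H^0_*\mc F$ comes from a map $\phi$ from a free object to $\mc F$. Its kernel is $H^0_*(\ker\phi)$, which is finitely generated. Hence $B$ is graded right coherent and each $H^0_*\mc F$ is finitely presented.

A free presentation of a finitely presented module $Q$ determines a map of free objects in $\gr\mc B$. Let $\widetilde Q$ be its cokernel. Then $Q\mapsto\widetilde Q$ is left adjoint to $H^0_*$. Call a morphism an \emph{eventual isomorphism} if it is bijective in all large degrees. Every object of $\gr\mc B$ has acyclic, globally generated terms in large degree. So $H^0_*$ is exact in large degree, and it preserves and reflects eventual isomorphisms.

The unit $Q\to H^0_*\widetilde Q$ is an isomorphism for free $Q$, hence an eventual isomorphism for all $Q$. By the triangle identity, the counit is also an eventual isomorphism. By naturality of the unit, $Q\mapsto\widetilde Q$ preserves eventual isomorphisms. Both quotient categories are obtained by inverting these morphisms, so the two functors induce inverse equivalences.
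\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Endomorphisms of projective space}

Corollary~\ref{cor:effective} is sharp for every noninvertible finite endomorphism of $\PP^d$. The second assertion below was proved in \cite{kr} for the Frobenius map with $e=1$.

\begin{proposition}\label{prop:Pd}
Let $\sigma$ be an endomorphism of $\PP^d$ with $\sigma^*\Oh(1)=\Oh(q)$ and $q\ge2$. Let $\mc L=\Oh(e)$ with $e\ge1$, so that $\mc L$ is right $\sigma$-ample. Then ${}_1\mc L_\sigma$ is strongly right ample if and only if $e>d(q-1)$. The ring $B$ is finitely generated if and only if $e\ge d(q-1)$.
\end{proposition}

\begin{proof}
The bundle $\sigma^n_*\Oh(j)$ has no intermediate cohomology in any twist, so by Horrocks' criterion it is a sum of invertible sheaves. Such a sum is globally generated exactly when its twist by $-d$ has $H^d=0$. Here this means
\begin{equation}\label{eq:split}
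j\ge d(q^n-1).
\end{equation}
For $T^n\Oh(-1)$ we have $j=e(q^n-1)/(q-1)-1$, so strong ampleness forces $e>d(q-1)$. The converse is Corollary~\ref{cor:effective}.

If $e\ge d(q-1)$, then $T\Oh$ is a sum of sheaves $\Oh(l)$ with $l\ge0$. So the product $H^0(T\Oh)\otimes H^0(\mc L_n)\to H^0(T\Oh\otimes\mc L_n)$ is onto. That is, $B_1B_n=B_{n+1}$.

If $e<d(q-1)$, then \eqref{eq:split} gives split surjections $T\Oh(l_{i-1})\to\Oh(l_i)$, where $l_0=0$ and $l_i<0$ for $i>0$. Fix $r$. Define a quotient $\mc Q$ of $\mc B$ by $\mc Q_i=\Oh(l_i)$ for $0\le i\le r$ and $\mc Q_n=T^{n-r}\Oh(l_r)$ for $n\ge r$. The surjection $B\to H^0_*\mc Q$ kills $B_1,\dots,B_r$, but $H^0(\mc Q_n)\ne0$ for $n\gg0$. So $B$ is not generated in degrees at most $r$.
\end{proof}

\subsection{Ampleness of a bimodule is not numerical}

Let $\Gamma$ be a complex elliptic curve with invertible sheaves $\mc U,\mc V$ of degree $2$ such that $\mc U^3\not\cong\mc V^3$. They embed $\Gamma$ as a correspondence on $X=\PP^1$, with $\mc U=\alpha^*\Oh(1)$ and $\mc V=\beta^*\Oh(1)$. Let $\mc M$ be invertible of degree $4$ on $\Gamma$.

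The bundle $T\Oh(j)$ has rank $2$ and degree $2j+2$. The sections of its twist by $-j-2$ are those of the degree zero sheaf $\mc M\otimes\mc U^j\otimes\mc V^{-j-2}$. Therefore
\[
T\Oh(j)\cong
\begin{cases}
\Oh(j)\oplus\Oh(j+2)&\text{if }\mc M\cong\mc U^{-j}\otimes\mc V^{j+2},\\
\Oh(j+1)^{\oplus2}&\text{otherwise.}
\end{cases}
\]
So for all but countably many $\mc M$, every $T^n\Oh(j)$ is a sum of copies of $\Oh(j+n)$, and $\mc M$ is strongly right ample. For $\mc M=\mc U^3\otimes\mc V^{-1}$, however, $\Oh(-3)$ is a summand of every $T^n\Oh(-3)$, so $\mc M$ is not right ample. This sheaf is numerically equivalent to the others. Like them, it is isomorphic to $\Oh(1)^{\oplus2}$ both as a left and as a right module.

\subsection{Flatness is needed}

Let $X=\PP^5\times\PP^5$, with coordinates $x,y,u,v,s,t$ on the first factor and primed coordinates on the second. Let $\sigma$ square the coordinates of the first factor and fix the second. The eigenvalues of $P$ are $2$ and $1$, so the graph is right divergent. Put
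\[
Z=\{x=y=x'u-y'v=0\},\qquad\mc M={}_1\bigl((\Oh_X\oplus\Oh_Z)(a,a')\bigr)_\sigma .
\]
We claim that $\mc M$ is not right ample for any $a,a'$.

Let $D\subset X$ be the diagonal and let $q=2^n\ge2$. Then $H^1(T^{n+1}\Oh_D)$ has the summand $H^1(\Oh_W(j))$, where $W=D\cap\sigma^{-n}Z$ and $j=a(2q-1)+a'(n+1)$. Here $W=\operatorname{Proj}S[s,t]$, with
\[
S=k[x,y,u,v]/(x^q,\ y^q,\ xu^q-yv^q).
\]
This is a variant of Caviglia's example of large regularity \cite{cav}.

Since $v^q,u^q$ is a regular sequence, the substitution $x\mapsto v^q$, $y\mapsto u^q$ identifies the part of $S$ of degree $q$ in $x,y$ with the $k[u,v]$-module $(u^q,v^q)^q/(u^{q^2},v^{q^2})$. The class of $(uv)^{q^2-1}$ corresponds to a nonzero element of $S$ of degree $q^2+q-2$. It is killed by $u$ and $v$, and $x,y$ are nilpotent, so it lies in the local cohomology module $H^0_{\mathfrak m}(S)$ at the irrelevant ideal. By the K\"unneth formula for local cohomology,
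\[
H^1(\Oh_W(j))\cong\bigl(H^0_{\mathfrak m}(S)\otimes s^{-1}t^{-1}k[s^{-1},t^{-1}]\bigr)_j .
\]
This is nonzero whenever $j\le q^2+q-4$, and so for all large $n$.

\subsection{Exponential growth rates do not suffice}

For a correspondence $\Gamma$, let
\[
m_n=\inf_{C\subset\Gamma_n}\frac{(H_n.C)}{(H_0.C)},\qquad\rho(\Gamma)=\lim_n m_n^{1/n}=\sup_n m_n^{1/n},
\]
where $C$ runs over curves. The limit exists because $m_{n+l}\ge m_nm_l$, and it does not depend on $H$. If $\rho(\Gamma)>1$, then $\Gamma$ is plainly right divergent.

For the graph of a surjective $\sigma$, the number $1/m_n$ is comparable to $\|P^{-n}\|$, so $\rho$ is the least modulus of an eigenvalue. In that case divergence is equivalent to $\rho\ge1$. This equivalence fails for general correspondences.

\begin{proposition}
On $X=(\PP^1_{\mathbb C})^3$ there is a bimodule, flat on both sides, whose support has $\rho=1$ but is not right divergent. No twist of it is right ample.
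\end{proposition}

\begin{proof}
Write $X=S\times\PP^1$, where $S=\PP^1\times\PP^1$ has coordinates $u=u_0/u_1$ and $v=v_0/v_1$. Let $W\subset S$ be the curve $u_0v_0=u_1v_1$. Let $\tau_1,\tau_2$ be the translations of $S$ by $(1,1)$ and $(\sqrt2,-\sqrt2)$.

On a second copy of $\PP^1\times\PP^1$, with coordinates $x,y$, let $\Phi$ be the form of bidegree $(1,7)$ defining $x=y^7$. Choose general forms $\Psi_1,\Psi_2$ of bidegree $(8,2)$, and then a general form $\Theta$ of bidegree $(9,9)$. For $t\in S$ put
\[
f_t=\Phi\cdot(u_0v_1\Psi_1+u_1v_0\Psi_2)+(u_0v_0-u_1v_1)\Theta .
\]
Reducible forms of bidegree $(9,9)$ have codimension $9$, so $f_t$ is irreducible for every $t\notin W$. Forms of bidegree $(8,2)$ that vanish on a fiber of either projection have codimension $2$, and $u_0v_1,u_1v_0$ have no common zero on $W$. So for $t\in W$ the form $f_t$ is a nonzero multiple of $\Phi$ that vanishes on no fiber. It follows that the two subschemes
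\[
\{((t,x),(\tau_jt,y)):f_t(x,y)=0\}\qquad(j=1,2)
\]
are finite and flat over both factors. Our bimodule is the direct sum of their structure sheaves, and $\Gamma$ is their union.

Call a curve $C\subset\Gamma_n$ \emph{vertical} if $v_0(C)$ lies over a point of $S$. Such a curve determines a path $t_0,\dots,t_n$ with steps $\tau_1,\tau_2$, and a component of $\{f_{t_i}=0\}$ for each $i<n$. Taking fiber products shows that every such choice occurs. If the $i$th component has bidegree $(a,b)$, then $(H_{i+1}.C)/(H_i.C)=a/b$. This ratio is $1$ when $t_i\notin W$, and it is always at least $1/9$.

\emph{$\Gamma$ is not right divergent.} Write $(3+2\sqrt2)^j=a_j+b_j\sqrt2$. The points $p_j=(a_j+b_j\sqrt2,\ a_j-b_j\sqrt2)$ lie on $W$ for $j\geq 0$. Since $a_j$ and $b_j$ increase, there is a path from $p_j$ to $p_{j+1}$, and it has at most $6^{j+1}$ steps. Join these paths, starting at $p_0$, and choose the component $\Phi$ at every visit to $W$. For each $n$ we obtain a curve $C\subset\Gamma_n$ with
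\[
\sum_{i=0}^n(H_i.C)\le\sum_{j\ge0}(6/7)^j\,(H_0.C)=7\,(H_0.C).
\]
In particular $\rho\le1$.

\emph{We have $\rho\ge1$.} A nonempty composite $\tau$ of $\tau_1,\tau_2$ translates both coordinates by nonzero amounts. So $\tau$ fixes no point of $W$. It moves $(\infty,0)$ off $W$, so $W\cap\tau^{-1}W$ has at most two points. Thus, on any path, at most two indices $i$ satisfy $t_i\in W\cap\tau^{-1}W$. There are at most $(l+1)^2$ composites of length at most $l$. Hence, for every $l\geq 1$, a path of length $n$ visits $W$ at most $n/l+1+2(l+1)^2$ times. The number of visits is therefore $o(n)$, uniformly in the path.

Given a rational $\theta$ with $0<\theta<1$, we can thus choose $n$ so that $(H_n.C)\ge2\theta^n(H_0.C)$ for all vertical $C$. Then $H_n-\theta^nH_0$ is ample on the fibers of $\Gamma_n\to S$, so it becomes ample after adding a large multiple of the pullback $H_S$ of an ample class on $S$. The translations fix the class $H_S$. So for $H'=H+\lambda H_S$ with $\lambda\gg0$, the class
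\[
H'_n-\theta^nH'_0=H_n-\theta^nH_0+\lambda(1-\theta^n)H_S
\]
is ample. Computing $\rho$ with $H'$ gives $\rho\ge\theta$. Hence $\rho=1$. The last assertion follows from Proposition~\ref{prop:necessary}.
\end{proof}

\end{document}
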